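\documentclass{article}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage{latexsym}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\prf}{\noindent{\it Proof.} }
\newcommand{\cbdo}{\hfill$\Box$}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\tA}{\mathsf A}
\newcommand{\tB}{\mathsf B}
\newcommand{\tC}{\mathsf C}
\newcommand{\tD}{\mathsf D}
\newcommand{\tE}{\mathsf E}
\newcommand{\tF}{\mathsf F}
\newcommand{\tG}{\mathsf G}

\begin{document}

\title{The sum-of-sizes packing problem\\ for 4-uniform hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two $n$-vertex hypergraphs pack if some bijection between their vertex
sets sends no edge to an edge.  Let $m(n,k)$ be the least total number of
edges in two $k$-uniform hypergraphs of order $n$ which do not pack.
Sauer and Spencer found $m(n,2)$ in 1978.  For $k=4$, results of Naroski
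and of Konarski, Wo\'zniak and \.Zak place $m(n,4)/n^2$ asymptotically
between $1/\sqrt6$ and $7/12$.  We prove that
\[
 m(n,4)=\left(\tfrac12+o(1)\right)n^2.
\]
We also show that, for every even $k$ and large $n$, the first-moment
lower bound on $m(n,k)$ is sharp up to a factor $4k$.  The previous gap
was exponential in $k$.

For the lower bound we show that only certain rigid common edges can
obstruct a packing.  Their expected number is still too large, and we
reduce it by means of a rooted Tur\'an-type inequality and a biased
placement of the vertices of large degree.
\end{abstract}

\section{Introduction}

A \emph{$k$-graph} is a $k$-uniform hypergraph, and $e(H)$ denotes the
number of edges of $H$.  Two $k$-graphs $H_1,H_2$ of the same order
\emph{pack} if there is a bijection $V(H_1)\to V(H_2)$ under which no edge
of $H_1$ becomes an edge of $H_2$.  Put
\[
 m(n,k):=\min\{e(H_1)+e(H_2)\},
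\]
where the minimum is over all pairs of $n$-vertex $k$-graphs which do not
pack.

Sauer and Spencer~\cite{SS} proved that $m(n,2)=\lceil3n/2\rceil-1$.
Bollob\'as and Eldridge~\cite{BE} obtained a stronger result for graphs
with no vertex of degree $n-1$.  Kostochka, Stocker and
Hamburger~\cite{KSH} extended it to non-uniform hypergraphs, where the
answer remains linear in $n$.

Uniform hypergraphs behave differently.  A random bijection produces on
average $e(H_1)e(H_2)/\binom nk$ common edges.  Hence, as shown by
Naroski~\cite{N}, a pair which does not pack satisfies
\begin{equation}\label{product}
 e(H_1)e(H_2)\geq\binom nk.
\end{equation}
Konarski, Wo\'zniak and \.Zak~\cite{KWZ} took up the problem of
determining $m(n,k)$ and found its order of magnitude for even $k=2h$.
Together with \eqref{product}, their construction gives
\begin{equation}\label{known}
 2\sqrt{\binom nk}\leq m(n,k)\leq
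 \binom{n-h}{h}+\binom nh\Big/\binom{2h}{h}
\end{equation}
whenever a Steiner system $S(h,2h,n)$ exists.  For $k=4$ the two sides are
asymptotic to $n^2/\sqrt6$ and $7n^2/12$.  As far as we know, the
asymptotic value of $m(n,k)$ has not been determined for any $k\geq3$.

We determine it for $k=4$.  Neither side of \eqref{known} is sharp.

\begin{thm}\label{main}
As $n\to\infty$,
\[
 m(n,4)=\left(\tfrac12+o(1)\right)n^2.
\]
In particular, if $c<1/2$ and $n$ is large, then any two $n$-vertex
$4$-graphs with at most $cn^2$ edges in total pack.
\end{thm}

Two different pairs attain the upper bound.  Both use the coverings given
by Theorem~\ref{rodl} below.

For the first, fix two vertices $v,v'$ and split the others into two
almost equal parts.  An edge of $H_1$ consists of $v,v'$ and two vertices
from the same part.  To obtain $H_2$, cover all pairs by $(1/20+o(1))n^2$
five-element sets and take all their four-element subsets.  Each
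hypergraph has at most $(1/4+o(1))n^2$ edges.  Under any bijection the
images of $v,v'$ lie in one of the five-element sets.  Two of its other
three vertices come from the same part, which gives a common edge.

For the second, cover the vertex set by $\lceil n/3\rceil$ triples, and
let $H_1$ consist of all four-element sets containing one of them.  For
$H_2$, fix a vertex $v$, cover all pairs of the other vertices by
$(1/6+o(1))n^2$ triples, and add $v$ to each of these.  One of the triples
of $H_1$ is mapped onto a triple containing $v$.  The latter lies in an
edge of $H_2$, and that edge is common.  The total size is
$(1/3+1/6+o(1))n^2$.

For large even $k$, the two sides of \eqref{known} differ by a factor of
order $2^{k/2}k^{-1/4}$.  A generalization of the first construction
reduces this factor to $4k$.

\begin{thm}\label{even}
For every even $k\geq4$ and all sufficiently large $n$,
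\[
 2\sqrt{\binom nk}\leq m(n,k)\leq8k\sqrt{\binom nk}.
\]
\end{thm}

Most of the paper is devoted to the lower bound in Theorem~\ref{main}.
If $H_1$ and $H_2$ have $xn^2$ and $yn^2$ edges, a random bijection has
about $24xy$ common edges, the factor $24$ being the number of bijections
between two edges.  It would suffice to replace $24$ by $16$.  We first
show, using the local lemma, that only some of these bijections matter.
Their number exceeds $16$ for just three pairs of edge types.  A rooted
Tur\'an-type inequality brings two of these down to $16$.  The third has
the value $18$, and the second construction shows that it cannot be
lowered.  We deal with it by comparing two different random placements.

For graphs, Fang and Hou~\cite{FH} and \.Zak~\cite{Z} send a core of
high-degree vertices onto a buffer, count the resulting common edges by
expectation, and then treat the neighbours of the buffer.  We use this
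scheme and its terminology.  As in~\cite{FH}, the core is selected by a
diagonal argument.

\section{Packing tools}

The constructions rely on R\"odl's covering theorem.

\begin{thm}[R\"odl~\cite{R}]\label{rodl}
For fixed $r>h\geq1$, the $h$-subsets of an $n$-element set can be covered
by $(1+o(1))\binom nh/\binom rh$ sets of size $r$.
\end{thm}

We regard bijections as perfect matchings of a complete bipartite graph,
and call the elements of a matching its \emph{pairs}.  The next statement
is a special case of the local lemma for random bijections of Lu and
Sz\'ekely~\cite{LS}.  It follows from
\cite[Lemma~2.1 and Theorem~2.2]{KSV}, because the members sharing a
vertex with a given member have total probability at most $8/32=1/4$.

\begin{lem}\label{lll}
Let $\phi$ be a uniformly random perfect matching of $K_{N,N}$, and let
$\mathcal M$ be a family of non-empty matchings with at most four pairs
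each.  Suppose that, for every vertex $u$,
\[
 \sum_{\kappa\in\mathcal M:\ \kappa\text{ covers }u}
 \PP(\kappa\subseteq\phi)\leq\frac1{32}.
\]
Then some perfect matching contains no member of $\mathcal M$.
\end{lem}

A \emph{rooted graph} is a graph $\Gamma$ whose vertices are divided into
\emph{roots} and \emph{private} vertices.  An edge has \emph{weight} $1$,
$5/6$ or $2/3$ according as it has zero, one or two private ends.  Let
$\omega(\Gamma)$ be the total weight.  Given a graph $G$, a map from the
roots to $V(G)$ is \emph{$\gamma$-bad} if less than a proportion $\gamma$
of its extensions to $V(\Gamma)$ send no edge of $\Gamma$ to an edge of
$G$.  These maps need not be injective.

With all weights equal to one, the following lemma would be a union
bound.  The greedy selection in its proof is the one used by Bollob\'as
and Nikiforov~\cite{BN} to find cliques with a large degree sum.

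\begin{lem}\label{rooted}
For every rooted graph $\Gamma$ and every $\xi>0$ there is $\gamma>0$ such
that the following holds for large $n$.  If $G$ has $n$ vertices and
$pn^2/2$ edges, where $p\leq4/5$, then a uniformly random map of the roots
is $\gamma$-bad with probability at most
\[
 p\,\omega(\Gamma)+\xi.
\]
\end{lem}

\prf
An edge between two roots lands in $G$ with probability $p$.  Once the
roots are placed, the components of the graph induced by the private
vertices can be treated independently.  By a union bound, we may therefore
assume that no edge joins two roots and that the private vertices induce
a connected graph.  Let this graph have $\ell$ edges and chromatic number
$\chi$, and let $j$ be the number of edges at the roots.  Thus
\[
 \omega:=\omega(\Gamma)=\tfrac56j+\tfrac23\ell,
 \qquad \ell\geq\binom\chi2.
\]

Suppose there are counterexamples with $n\to\infty$ and $\gamma\to0$.
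By~\cite{LSz}, along a subsequence all homomorphism densities converge to
those of a symmetric measurable function $W:[0,1]^2\to[0,1]$.  The
proportion of successful extensions is a random variable depending on the
roots.  Its moments are homomorphism densities in the complement, so it
converges in distribution.  Call $u,u'\in[0,1]$ adjacent if $W(u,u')=1$.
Let $\Phi$ be the probability that random roots in $[0,1]$ are such that
almost every extension sends some edge to an adjacent pair.  Then
$\Phi\geq\omega\int W+\xi$.

Let $d(u)$ be the measure of the neighbourhood of $u$, rounded up to a
multiple of $1/L$, and from now on put $p=\int d$.  For a large integer
$L$ we have $p\leq5/6$ and $\Phi>p\omega$.  In particular, $p\omega<1$.
We obtain a contradiction by proving that $\Phi\leq p\omega$.

Choose points $u_1,u_2,\ldots$ as follows.  Let $\Omega_i$ be the set of
points adjacent to none of $u_1,\ldots,u_{i-1}$.  If it has positive
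measure, let $d_i$ be the essential minimum of $d$ on $\Omega_i$, and pick
$u_i$ uniformly from the points of $\Omega_i$ where $d=d_i$.  Then
$d_1\leq d_2\leq\cdots$.  Put $\sigma_r=d_1+\cdots+d_r$.  The set
$\{d<d_i\}$ has measure at most $\sigma_{i-1}$, and so, with $d_0=0$,
\begin{equation}\label{greedy}
 p\geq\sum_{i\leq r}(d_i-d_{i-1})(1-\sigma_{i-1})
  =\sum_{i<r}d_i^2+d_r(1-\sigma_{r-1}).
\end{equation}

We claim that if $rp<1$, then $\sigma_r\leq rp$, so that $u_{r+1}$ can be
chosen.  This is clear for $r=1$.  For $r\geq2$, put
$a=\sigma_{r-1}/(r-1)$.  By induction $a\leq p$, and hence
$1-\sigma_{r-1}>1/r$.  Convexity and \eqref{greedy} give
\[
 p-a\geq(d_r-a)(1-\sigma_{r-1})\geq(d_r-a)/r.
\]
Thus $\sigma_r=ra+(d_r-a)\leq rp$, as claimed.

We have $(\chi-1)p<1$, because $p<1$ and $\omega\geq\chi-1$ when
$\chi\geq3$.  So $u_1,\ldots,u_\chi$ can always be chosen.  Fix a sequence
$d_1,\ldots,d_\chi$ which occurs with positive probability.  The pairwise
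non-adjacent $\chi$-tuples with these values of $d$ form a set of positive
measure.  By Fubini's theorem, positivity persists when a coordinate is
replaced by several copies, with no condition between the copies.

Colour the private vertices properly with $\chi$ colours, numbered in
non-increasing order of the number of edges they send to the roots.  By
the preceding paragraph, there is a set of positive measure of placements
of the private vertices in which colour $i$ goes to $\{d=d_i\}$ and none
of the $\ell$ edges goes to an adjacent pair.  For a root $r$, let
$\lambda_r$ be the sum of the values $d_i$ over its neighbours.  For each
such placement, a random image of $r$ sends some edge at $r$ to an
adjacent pair with probability at most $\lambda_r$, independently for
different roots.  Averaging over the placements gives
\begin{equation}\label{roots}
 \Phi\leq1-\prod_r\max\{1-\lambda_r,0\}\leq\lambda':=\sum_r\lambda_r.
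\end{equation}

Put $\lambda=jp$.  If $j\leq1$, then $\lambda'=jd_1\leq\lambda$.  If
$j\geq2$, then $\omega\geq\frac53+\frac23\binom\chi2\geq\chi$, so the
claim and Chebyshev's sum inequality give
$\lambda'\leq j\sigma_\chi/\chi\leq\lambda$.  We are therefore done if
$j\leq4\ell$, since then $j\leq\omega$.  We are also done if
$\lambda'\leq\frac56\lambda$.  So assume
\[
 \rho:=\ell/j<\tfrac14,\qquad \lambda'>\tfrac56\lambda.
\]
Then $d_\chi>\frac56p$.  Note also that $\sigma_{\chi-1}\leq\ell p$ and
$p\omega=\lambda\bigl(1-\frac{1-4\rho}6\bigr)$.

Suppose first that $j\geq2$ and $\lambda\geq\frac34(1-4\rho)$.  From
$p\omega<1$ we get $\lambda<6/5$ and $\ell p<1/4$.  A root has at most
$\ell+1$ neighbours, so \eqref{greedy} yields
\[
 \lambda_r\leq\frac{(\ell+1)p}{1-\ell p}
 \leq\frac8{15}\lambda<\frac23\lambda'.
\]
The middle inequality uses $j\geq2$ if $\ell=0$, and $j\geq4\ell+1$
otherwise.  Hence the roots can be split into two groups, each carrying
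between one third and two thirds of $\lambda'$.  By \eqref{roots},
\[
 \Phi\leq\lambda'-\tfrac29(\lambda')^2
 \leq\lambda-\tfrac29\lambda^2\leq p\omega.
\]

In the remaining case either $j=1$ and $\ell=0$, or
$\lambda<\frac34(1-4\rho)$.  Either way, $\lambda\leq5/6$ and
$\ell p=\rho\lambda\leq1/20$.  Put $g=\max\{d-\frac56p,0\}$.  The set
$\{d<\frac56p\}$ has measure at most $\sigma_{\chi-1}\leq1/20$, so
\[
 \int g\leq\tfrac16p+\tfrac1{20}\cdot\tfrac56p=\tfrac5{24}p.
\]
Suppose that almost every extension of given roots sends an edge to an
adjacent pair.  By a union bound, the sum of $d$ over the root ends of the
$j$ edges is at least $1-\ell p$.  The corresponding sum of $g$ is then at
least $1-\frac1{20}-\frac{25}{36}>\frac14$.  Markov's inequality gives
$\Phi\leq4\cdot\frac5{24}\lambda\leq p\omega$. \cbdo

\section{The core and the buffer}\label{seccore}

In this section $(H_1,H_2)$ runs through a sequence of pairs of $4$-graphs
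which do not pack, with $n\to\infty$ and $e(H_1)+e(H_2)\leq n^2/2$.  Their
vertex sets $V_1,V_2$ are disjoint and are called the \emph{sides}.  We
write $d(S)$ for the number of edges containing a set $S$.

A \emph{conflict} is a matching of four pairs joining an edge of $H_1$ to
an edge of $H_2$.  Thus every perfect matching between the sides contains
a conflict.  Let $\phi$ be a uniformly random perfect matching, and let
$\phi(u)$ be the partner of a vertex $u$ from either side.  We write
\emph{whp} for ``with probability $1-o(1)$''.

Fix $0<\eps<1$.  We begin by creating a gap in the degrees.  Put
\[
 \bar d(S)=
 \begin{cases}
 d(S)/n^2&\text{if }|S|=1,\\
 d(S)/n&\text{if }|S|\in\{2,3\}.
 \end{cases}
\]
Let $g_n(i)n^2$ be the number of edges containing a set $S$ with
$\frac1{i+1}\leq\bar d(S)<\frac1i$.  Then $\sum_ig_n(i)\leq7$.  Pass to a
subsequence along which $g_n(i)\to g(i)$ for every $i$, and fix $I$ with
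$\sum_{i\geq I}g(i)<\eps$.  If $I'=I'(n)\leq\log n$ tends to infinity
slowly enough, then $\sum_{I\leq i<I'}g_n(i)<\eps$.  Put $\eta=1/I$ and
$\delta=1/I'$.  Thus $\eta$ is a constant and $\delta\to0$.

A set $S$ is \emph{heavy} if $\bar d(S)\geq\eta$, and \emph{light} if
$\bar d(S)<\delta$.  An edge is \emph{regular} if each of its non-empty
proper subsets is heavy or light.  At most $\eps n^2$ edges are
irregular.  A conflict is \emph{irregular} if one of its two edges is.
The \emph{core} $C=C_1\cup C_2$, where $C_i\subseteq V_i$, is the set of
heavy vertices.  It has at most $2/\eta$ elements.

A vertex is \emph{ordinary} if its degree is at most $n/\sqrt\delta$.  All
but $o(n)$ vertices are ordinary, and ordinary vertices are light.  Let
$\Pi$ be the graph formed by the heavy pairs which consist of an ordinary
vertex and a light vertex.  It has $O(n)$ edges and maximum degree
$O(\delta n)$, and each of its edges has an end of degree
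$O(\delta^{-1/2})$.  Hence it has $O(\sqrt\delta n^2)$ paths of length at
most three.  Two vertices on the same side form a \emph{generic pair} if
they are ordinary and no such path joins them.  All but $o(n^2)$ pairs on
each side are generic.

The \emph{blocks} of a regular edge $e$ are the components of
$\Pi[e\setminus C]$.  A generic pair in $e$ meets two different blocks.
We classify the regular edges with at least two blocks as follows.
\[
\begin{array}{l|ccccccc}
 \text{type}&\tA&\tB&\tC&\tD&\tE&\tF&\tG\\ \hline
 \text{core vertices}&2&1&1&0&0&0&0\\
 \text{block sizes}&1,1&1,1,1&2,1&3,1&2,2&2,1,1&1,1,1,1
\end{array}
\]

A conflict between regular edges is \emph{rigid} if its four pairs can be
ordered, and one vertex of each pair marked, so that each of the two edges
satisfies the following conditions.
\begin{enumerate}
\item[(R1)] It has exactly two marked vertices, and they form a generic
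pair.
\item[(R2)] A vertex preceding both marked vertices lies in $C$.
\item[(R3)] A vertex between the marked vertices lies in $C$ or is a
$\Pi$-neighbour of the first marked vertex.
\item[(R4)] If the last vertex is marked, then the other three form a
heavy triple.
\end{enumerate}

An \emph{exposure} reveals $\phi$ one pair at a time.  At each step we
select an uncovered vertex, using only the pairs seen so far, and reveal
its partner.  This partner is called \emph{free}.  Suppose there are at
most $T$ steps, where $T$ is fixed.  Given the past, any particular vertex
is the next free vertex with probability at most $1/(n-T)$.  Consequently,
for fixed $j$,
\begin{equation}\label{tuples}
 \begin{gathered}
 \text{a prescribed family of $o(n^j)$ $j$-tuples}\\
 \text{whp contains no tuple of distinct free vertices.}
 \end{gathered}
\end{equation}

\begin{lem}\label{rigid}
Whp $\phi$ contains a conflict which is irregular or rigid.
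\end{lem}

\prf
Let $X$ be the number of conflicts in $\phi$.  For large $n$ we have
$\EE X\leq2$.  At any stage of an exposure, define the \emph{load} of an
uncovered vertex to be the conditional expected number of conflicts in
$\phi$ which cover it.  As long as some uncovered vertex has load greater
than $1/32$, reveal its partner, but stop after at most $T$ steps.

Let $\tau$ be the number of steps.  Every conflict has four pairs, so the
loads of the selected vertices, taken at the times of their selection,
have expected sum at most $4\EE X$.  Hence $\EE\tau\leq256$ and
$\PP(\tau=T)\leq256/T$.

If $\tau<T$, the revealed matching contains a conflict.  Indeed, otherwise
we could apply Lemma~\ref{lll} to the unrevealed parts of the conflicts
compatible with it, and obtain a packing.

By \eqref{tuples}, whp any two free vertices on one side form a generic
pair, and no edge contains three free vertices.  Next, a covered light
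vertex lies in an edge with two free vertices revealed later with
conditional probability $O(\delta)$.  Likewise, a light pair or triple of
covered vertices lies in an edge with a free vertex revealed later with
conditional probability $O(\delta)$.  So whp neither situation occurs.

Now take a revealed conflict between regular edges.  Order its pairs by
time and mark the free vertices.  There are four of them and at most two
on each side, which gives (R1).  A non-empty proper subset of a regular
edge is heavy unless it is light, so (R2)--(R4) hold as well.  The
assertion therefore fails with probability at most $256/T+o(1)$, and $T$
is arbitrary. \cbdo

\begin{lem}\label{count}
In a rigid conflict both edges have a type, and at least one has type
$\tA$, $\tB$ or $\tC$.  The number of rigid conflicts between two given
edges is at most
\[
\begin{array}{c|ccccccc}
 &\tA&\tB&\tC&\tD&\tE&\tF&\tG\\ \hline
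 \tA&4&12&8&12&16&20&24\\
 \tB&12&0&12&18&0&0&0\\
 \tC&8&12&16&12&16&8&0
\end{array}
\]
If one edge has type $\tD$, then a vertex $u$ of its three-element block
is matched to a core vertex, and each choice of $u$ accounts for at most
one third of the entry.  If, in addition, the other edge has type $\tB$,
then this block is heavy and $u$ is $\Pi$-adjacent to its other two
vertices.
\end{lem}

\prf
By (R1), both edges have a type.  Write them as $e=e_1e_2e_3e_4$ and
$f=f_1f_2f_3f_4$, in the order from the definition, where $f_1$ is marked.
Then $e_1\in C$ by (R2).

If one edge has type $\tA$, its two core vertices are unmarked, so they
are matched to a generic pair.  Each generic pair of the other edge allows
four conflicts.  Counting the pairs which meet two blocks gives the first
row.

Assume that neither edge has type $\tA$.  Then $e$ has type $\tB$ or
$\tC$, and there are two possibilities.
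\begin{enumerate}
\item The marked vertices are $e_2,e_4,f_1,f_3$.  Then $e$ has type $\tC$
with block $\{e_2,e_3\}$, and $f_2\in C$ or $f_1f_2\in\Pi$.
\item The marked vertices are $e_2,e_3,f_1,f_4$.  Then each of $f_2,f_3$
is in $C$ or is $\Pi$-adjacent to $f_1$.  So $f$ has type $\tC$ or $\tD$,
with $f_1$ in its larger block.
\end{enumerate}
In particular, $f$ does not have type $\tG$.

If $f$ has type $\tE$ or $\tF$, we are in the first case and
$\{f_1,f_2\}$ is a block.  There are four or two choices for $f_1$,
respectively, two for $e_2$, and two ways to finish.

If $f$ has type $\tD$, then $u=f_1$ lies in the three-element block, and
each choice of $u$ allows at most six conflicts.  When $e$ has type $\tC$,
the one-element block of $f$ is matched into the two-element block of $e$
in both cases, which leaves four.  When $e$ has type $\tB$, we are in the
second case, and (R3) and (R4) give the last assertion.

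Finally, if $f$ has type $\tB$ or $\tC$, then in both cases the core
vertex of one edge is matched into a two-element block of the other.  This
allows $0$, $12$ or $12+12-8=16$ conflicts, according as zero, one or two
of the edges have type $\tC$. \cbdo

We next identify vertices whose partners can be changed without side
effects.  For two vertices $a,a'$ on one side, let $\Gamma(a,a')$ be the
graph formed by the pairs which complete $aa'$ to an edge.  A vertex $z$
in one of these pairs is \emph{private for $aa'$} if $z$, $az$ and $a'z$
are all light.  The other vertices in these pairs are the roots of
$\Gamma(a,a')$.  By the definition of $\Pi$,
\begin{equation}\label{third}
 \begin{gathered}
 \text{if $aa'$ is a generic pair in a regular edge, then every vertex}\\
 \text{in a block avoiding $a$ and $a'$ is private for $aa'$.}
 \end{gathered}
\end{equation}

Consider the following exposure.  First reveal the partners of the core
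vertices.  They form the \emph{buffer} $\phi(C)$.  Let $R$ consist of the
$\Pi$-neighbours of the buffer vertices, together with the roots of
$\Gamma(a,a')$ for all buffer vertices $a,a'$ on a common side.  Then
reveal the partners of the uncovered vertices of $R$.  Let $M$ be the
resulting matching.

A random vertex has expected degree $O(1)$ in $\Pi$, and a random pair
lies in $O(1)$ edges on average.  So $|M|$ is bounded in probability.  The
same is then true of the number of vertices which are private for a pair
of free vertices.

\begin{lem}\label{private}
Whp the free vertices are exactly the partners of the vertices of
$C\cup R$, and every vertex $z$ which is private for a pair $aa'$ of free
vertices has the following properties.
\begin{enumerate}
\item It is not covered by $M$, and it lies in an edge with no other pair
of free vertices.
\item Every conflict in $\phi$ which covers $z$ also covers $a$ and $a'$.
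\item If $\phi(a)$ is a $\Pi$-neighbour of a buffer vertex $u$, then every
conflict in $\phi$ which covers $z$ also covers $u$.
\end{enumerate}
\end{lem}

\prf
It suffices to work on the event that $|M|$ and the number of vertices $z$
are at most a fixed $T$.  By Markov's inequality, whp every set $S$ of
free vertices on one side satisfies
\begin{equation}\label{freedeg}
 d(S)\leq\delta^{-1/4}n^{2-|S|}.
\end{equation}
In particular, no edge contains three free vertices.  Whp no free vertex
is in $C$, no two are adjacent in $\Pi$, and no free vertex revealed in
the second stage is in $R$.  Together these facts show that no free vertex
is in $C\cup R$, which proves the first assertion.

There are $O(n^2)$ triples $(a,a',z)$ with $z$ private for $aa'$.  For
each of them, $O(\sqrt\delta n)$ vertices $a''$ satisfy
$d(a''z)\geq\sqrt\delta n$ or lie in an edge with $az$ or $a'z$.  Also,
$O(\delta n^2)$ pairs lie in an edge with $z$.  By \eqref{tuples}, whp
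every $z$ in the lemma lies in an edge with no pair of free vertices other
than $aa'$, and
\begin{equation}\label{zdeg}
 d(a''z)<\sqrt\delta n\qquad\text{for every free vertex }a''.
\end{equation}
It follows that $z\notin R$.  As $z$ is light and is not free, (1) holds.
The same count, applied to the $O(n)$ edges of $\Pi$, shows that whp
\begin{equation}\label{wdeg}
 d(u'w)<\sqrt\delta n\qquad
 \text{whenever $u\neq u'$ are free and $uw\in\Pi$.}
\end{equation}

Fix $M$ with all these properties, and fix $z$.  Consider the conflicts
$\kappa$ which cover $z$ and have a prescribed intersection with $M$.  Let
this intersection have $i$ free vertices on the side of $z$ and $j$ on the
other side.  Each such conflict lies in $\phi$ with conditional
probability $O(n^{i+j-4})$.  If $i\leq1$, then \eqref{freedeg},
\eqref{zdeg} and the lightness of $z$ bound their number by
\[
 24\cdot\sqrt\delta n^{2-i}\cdot\delta^{-1/4}n^{2-j}=o(n^{4-i-j}).
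\]
So whp every conflict in $\phi$ covering $z$ has $i=2$, and (2) follows
from (1).

For (3), put $w=\phi(a)$ and consider the conflicts covering $a,a',z$.
The vertex $w$ is light, so at most $24\,d(aa')d(w)=o(n^2)$ of them have
$j=0$.  If $j=1$ and the free vertex $u'$ on the side of $w$ is not $u$,
then by \eqref{wdeg} there are at most $24\,d(u'w)=o(n)$ choices.  Whp
none of these conflicts lies in $\phi$. \cbdo

Call $\{u,w,w'\}\subseteq V_1$ a \emph{triple at $u$} if it is heavy and
$uw,uw'\in\Pi$.  Let $Q(u)$ be the set of vertices which complete some
triple at $u$ to an edge.  We call $u\in V_1$ \emph{saturated} if
\[
 |Q(u)|\geq(1-\eps)n.
\]
A conflict is \emph{removable} if it is rigid, joins an edge of $H_1$ of
type $\tD$ to an edge of $H_2$ of type $\tB$, and matches the core vertex
to an unsaturated vertex.

A \emph{core pair} is a two-element subset of $C_1$ or of $C_2$.  Given
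$\gamma>0$, a core pair $vv'$ \emph{fails} if the restriction of $\phi$ to
the roots of $\Gamma(\phi(v),\phi(v'))$ is $\gamma$-bad with respect to
$\Gamma(v,v')$, the latter being regarded as a graph on its whole side.
This event is determined by $M$.

\begin{lem}\label{repair}
Let $\gamma>0$ be fixed, let $\mathcal P$ be a set of core pairs, and let
$U\subseteq V_1$ satisfy $|U|=\Omega(n)$.  Write $\PP_U$ and $\EE_U$ for
probability and expectation conditioned on $\phi(C_2)\subseteq U$.  Let
$Y$ count the irregular or rigid conflicts in $\phi$ which are not
removable and cover no member of $\mathcal P$.  Then
\[
 \EE_UY+\sum_{vv'\in\mathcal P}\PP_U(vv'\text{ fails})\geq1-o(1).
\]
\end{lem}

\prf
The event $\phi(C_2)\subseteq U$ is determined by $M$, and its probability
is bounded away from zero.  Let $\mathcal N$ be the event that the
conclusion of Lemma~\ref{rigid} or Lemma~\ref{private} does not hold.
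Then $\PP_U(\mathcal N)=o(1)$.

Let $Z'$ be the set of vertices which are private for $\phi(v)\phi(v')$
for some $vv'\in\mathcal P$.  Let $Z''$ be the set of vertices $z$ which
are private for $\phi(w)\phi(w')$, where $\{u,w,w'\}$ is a triple at an
unsaturated buffer vertex $u$.  For each $z\in Z''$ fix one such vertex
$u=u(z)$.  Put $Z=Z'\cup Z''$.

Call $M$ \emph{good} if $|M|,|Z|\leq T$, no member of $\mathcal P$ fails,
and the first assertion and property (1) of Lemma~\ref{private} hold.  For
good $M$, let $\mathcal E$ be the event that no conflict in $\phi$ covers
a member of $\mathcal P$, and that
\[
 \phi(z)\notin Q(u(z))\qquad(z\in Z'').
\]
Given $M$, this event depends only on the partners of the vertices of $Z$.
Up to $o(1)$ in total variation, these partners are independent and
uniform.  By property (1), the requirements for different members of
$\mathcal P$ and of $Z''$ involve disjoint subsets of $Z$.  Hence
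\[
 \PP(\mathcal E\mid M)\geq\gamma^{|\mathcal P|}\eps^T-o(1)\geq\gamma'
\]
for a constant $\gamma'>0$.

Suppose that $\mathcal E$ occurs and $\mathcal N$ does not.  By property
(2), a conflict in $\phi$ covering a vertex of $Z'$ would cover a member
of $\mathcal P$.  By (2) and (3), a conflict in $\phi$ covering $z\in Z''$
would use the edge $\{u(z),w,w',\phi(z)\}$, so that $\phi(z)\in Q(u(z))$.
Thus every conflict in $\phi$ avoids $Z$.  A removable conflict in $\phi$
would cover a vertex of $Z''$, by Lemma~\ref{count} and \eqref{third}.
The conflict supplied by Lemma~\ref{rigid} therefore avoids $Z$ and is
counted by $Y$.

Revealing the partners of $Z$ increases the conditional probability of a
conflict avoiding $Z$ by a factor of at most $1+O(T/n)$.  So, for every
good $M$,
\[
 1\leq(1+o(1))\EE(Y\mid M)+\PP(\mathcal N\mid M)/\gamma'.
\]
Since $\EE_UY=O(1)$, averaging gives
$\PP_U(M\text{ is good})\leq\EE_UY+o(1)$.  As $|M|$ and $|Z|$ are bounded
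in probability, the lemma follows on letting $T\to\infty$. \cbdo

\section{Proof of Theorem~\ref{main}}

The upper bound was shown in the introduction.  If the lower bound is
false, there is a sequence of pairs which do not pack and satisfy
\[
 e(H_1)/n^2\to x,\qquad e(H_2)/n^2\to y,\qquad x+y<\tfrac12.
\]
By \eqref{product} we have $24xy\geq1$, and hence $0<x,y<2/5$.

Fix a small $\eps>0$ and use the notation of Section~\ref{seccore}.  The
constants in all terms $O(\eps)$ below depend only on $x$ and $y$.  Along
a subsequence, the numbers of edges of each type $\mathsf X$ in $H_1$ and
$H_2$, divided by $n^2$, have limits $x_{\mathsf X}$ and $y_{\mathsf X}$.
The types are defined symmetrically.  After interchanging $H_1$ and $H_2$
if necessary, we have $x_{\tB}\leq x_{\tD}$ or $y_{\tD}\leq y_{\tB}$, and
so
\begin{equation}\label{orient}
 x_{\tB}y_{\tD}\leq x_{\tD}y_{\tD}+x_{\tB}y_{\tB}.
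\end{equation}

Divide each edge of $H_1$ of type $\tD$ into three \emph{shares} of mass
$1/3$, one for each vertex of its three-element block.  We may assume that
the shares of saturated vertices have total mass $(\alpha+o(1))n^2$.  Put
\[
 \beta=y_{\tB},\qquad x'=x-\alpha,\qquad y'=y-\beta.
\]

We first estimate the failure probabilities in Lemma~\ref{repair}.  Let
$|U|=sn$, where $s$ is bounded below in terms of $x$ and $y$.  For an edge
$e$ of $H_1$, let $\omega_U(e)$ be the sum, over the generic pairs
$aa'\subseteq e\cap U$, of the weight of $e\setminus\{a,a'\}$ in
$\Gamma(a,a')$.  This is at most the number of such pairs.  By
\eqref{third}, for the last two types we have the better bounds
\begin{equation}\label{FG}
 \omega_U(e)\leq4\cdot\tfrac56+\tfrac23=4\quad(\text{type }\tF),
 \qquad
 \omega_U(e)\leq6\cdot\tfrac23=4\quad(\text{type }\tG).
\end{equation}

Let $vv'\subseteq C_2$.  Under $\PP_U$, the pair $aa'=\phi(v)\phi(v')$ is
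uniform in $U$.  It is whp generic, and the size of $\Gamma(a,a')$ is
bounded in probability.  Given $a$ and $a'$, the partners of the roots are
asymptotically independent and uniform.  We may thus apply
Lemma~\ref{rooted}, with $p=2d(vv')/n^2\leq4/5$, to finitely many rooted
graphs.  For small enough $\gamma$ and large $n$ we get
\[
 \PP_U(vv'\text{ fails})\leq
 \frac{2d(vv')}{n^2}\binom{|U|}2^{-1}\sum_{e\in E(H_1)}\omega_U(e)
 +\eps\eta^2.
\]
All but $O(n)$ regular edges containing a core pair have type $\tA$.
Summing over the core pairs, we obtain
\begin{equation}\label{failure}
 \sum_{vv'\subseteq C_2}\PP_U(vv'\text{ fails})\leq
 \frac{y_{\tA}}{s^2n^2}
 \sum_{\substack{e\in E(H_1)\\ e\text{ regular}}}4\omega_U(e)+O(\eps).
\end{equation}
When $U=V_1$, the symmetric estimate holds for the pairs in $C_1$.

We now apply Lemma~\ref{repair} twice and show that the resulting
inequalities are incompatible.

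\subsection{An unrestricted buffer}

Take $U=V_1$, and let $\mathcal P$ contain all core pairs.  Each conflict
has probability $(1+o(1))n^{-4}$, and the irregular ones contribute
$O(\eps)$ to $\EE Y$.  Rigid conflicts with an edge of type $\tA$ are not
counted by $Y$.  In their place we pay \eqref{failure} and its symmetric
version.

The left-hand side in Lemma~\ref{repair} is therefore at most $O(\eps)$
plus the bilinear form in the densities $x_{\mathsf X},y_{\mathsf X}$
given by the table of Lemma~\ref{count}, with three changes.  By
\eqref{FG}, the entries $20$ and $24$ become $16$.  The entry for two
edges of type $\tA$ is paid twice and becomes $8$.  Finally, removable
conflicts are omitted, so $18x_{\tD}y_{\tB}$ becomes $18\alpha\beta$.

Every other entry involving $\alpha$ or $\beta$ is at most $12$.  The
remaining entries are at most $16$, except that $x_{\tB}y_{\tD}$ has
coefficient $18$.  The coefficients of $x_{\tD}y_{\tD}$ and
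$x_{\tB}y_{\tB}$ are zero, and by \eqref{orient} this compensates for the
exception.  Hence
\[
 1\leq18\alpha\beta+12\alpha y'+12x'\beta+16x'y'+O(\eps).
\]

Let $\eps\to0$ through a sequence for which $H_1$ and $H_2$ keep their
roles and $\alpha,\beta$ converge.  We use the same letters for the
limits.  With $\xi=x'/x$, $\zeta=y'/y$ and $\theta=\xi+\zeta\leq2$, we get
\[
 1\leq xy(18-6\theta+10\xi\zeta)
 \leq xy\bigl(18-6\theta+\tfrac52\theta^2\bigr).
\]
Since $xy<1/16$, this forces $(5\theta-2)(\theta-2)>0$, that is,
$\theta<2/5$.  Then $\frac52\theta^2\leq\theta$, so $1\leq xy(18-5\theta)$.
Using $y<\frac12-x$, we conclude that
\begin{equation}\label{first}
 5(x'y+xy')\leq18xy-1<(1-3x)(6x-1).
\end{equation}
In particular,
\begin{equation}\label{range}
 \tfrac16<x<\tfrac13,\qquad \alpha=(1-\xi)x>\tfrac1{10}.
\end{equation}

\subsection{An unsaturated buffer}

Return to a small fixed $\eps$ from the sequence just chosen.  Let $U$ be
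the set of unsaturated vertices of $V_1$, and let $\mathcal P$ consist of
the pairs in $C_2$.

To estimate $|U|$, count the pairs $(u,q)$ with $u$ saturated and
$q\in Q(u)$.  Each comes from an edge $S\cup\{q\}$, where $S$ is a triple
at $u$.  There are $O(n)$ heavy triples, so only $o(n^2)$ of these pairs
have $q$ in $C$ or $\Pi$-adjacent to $S$.  At most $12\eps n^2$ come from
irregular edges.  In all other cases the edge has type $\tD$ with block
$S$, and distinct pairs give distinct shares.  So there are at most
$(3\alpha+O(\eps))n^2$ pairs, and
\[
 |U|\geq(s_0-O(\eps))n,\qquad\text{where }s_0=1-3\alpha.
\]
By \eqref{range}, we have $0<1-3x\leq s_0<7/10$.

Under $\PP_U$, a conflict covering $i$ vertices of $C_2$ has probability
at most $(s_0^{-i}+O(\eps))n^{-4}$.  Its probability is zero if one of
these vertices is matched to a saturated vertex.  By Lemma~\ref{count},
the shares of saturated vertices therefore contribute no rigid conflicts.
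They contribute nothing to \eqref{failure} either, because a generic pair
in an edge of type $\tD$ contains a vertex of the three-element block.
Thus only the mass $x'$ of $H_1$ is relevant.

Up to $O(\eps)$, the edges of $H_2$ contribute at most the following
amounts in Lemma~\ref{repair}.
\begin{enumerate}
\item Type $\tA$ contributes $16x'y_{\tA}/s_0^2$, by \eqref{FG} and
\eqref{failure}.
\item Type $\tB$ contributes $12x'\beta/s_0$, since its rigid conflicts
with edges of type $\tD$ are now removable or impossible.
\item Type $\tC$ contributes $16x'y_{\tC}/s_0$.
\item Every other type $\mathsf X$ contributes $24x'y_{\mathsf X}$.
\end{enumerate}
As $24<16/s_0^2$, letting $\eps\to0$ gives
\begin{equation}\label{second}
 1\leq\frac{12x'y}{s_0}+\frac{16x'y'}{s_0^2}.
\end{equation}

Put $t=\frac13-x>0$, so that $s_0=3(t+x')$.  Then \eqref{second} reads
\[
 (t+x')^2\leq4yx'(t+x')+\tfrac{16}9x'y'.
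\]
By \eqref{first} and $x<1/3$,
\[
 y'\leq\frac35t\Bigl(6-\frac1x\Bigr)-3yx'.
\]
After substitution, the coefficient of $(x')^2$ on the right is
$4y-\frac{16}3y<0$.  Dropping this term and using $4y<2-4x$, we find that
\[
 (t+x')^2\leq tx'\left(2-4x+\frac{16}{15}\Bigl(6-\frac1x\Bigr)\right)
 \leq\frac{58}{15}\,tx'.
\]
The last step holds because the bracket is increasing for $0<x\leq1/3$.
This is impossible, since $t>0$, $x'\geq0$ and $(t+x')^2\geq4tx'$.  The
proof of Theorem~\ref{main} is complete. \cbdo

\section{Proof of Theorem~\ref{even}}

The lower bound follows from \eqref{product}.  For the upper bound, write
$k=2h$ and $B=\binom{2h}h$.  Let $q$ be the least integer with
\[
 N:=\binom qh\geq h\sqrt B.
\]
Since $B\geq h^2$, we have $h<q\leq2h$, and so $N\geq q$.  If
$q-h\leq h/10$, then $N\leq(11\mathrm e)^{h/10}<2^{h/2}\leq\sqrt B$, a
contradiction.  Hence $q/(q-h)<11$, and the minimality of $q$ gives
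\begin{equation}\label{sizeN}
 h\sqrt B\leq N\leq11h\sqrt B.
\end{equation}

Fix a set $K$ of $h$ vertices.  We need a family $\mathcal T$ of $h$-sets
on the other $n-h$ vertices such that every $q$-set of these vertices
contains a member of $\mathcal T$.  Sparse families of this kind are
known~\cite{FR,Sid}, and the following simple one suffices.

Split the $n-h$ vertices into $N$ almost equal classes.  Select $h$-sets
of classes greedily until every $q$-set of classes contains a selected
one.  By averaging, each step can deal with at least a proportion
$N/\binom Nh$ of the remaining $q$-sets.  So at most
$1+\binom Nh(q\ln N)/N$ steps are needed.  Put an $h$-set of vertices in
$\mathcal T$ if its classes form a selected set, or if it has two vertices
in one class.  Then
\[
 \frac{|\mathcal T|}{\binom nh}
 \leq\frac{q\ln N+1+\binom h2}{N}+o(1)\leq\frac{4h^2}N+o(1).
\]

Let the edges of $H_1$ be the sets $K\cup S$ with $S\in\mathcal T$.  For
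$H_2$, use Theorem~\ref{rodl} to cover all $h$-sets by $(q+h)$-sets, and
take all $k$-subsets of these.  Then
\[
 e(H_2)\leq(1+o(1))\binom nh\binom{q+h}{2h}\Big/\binom{q+h}h
 =\Bigl(\frac NB+o(1)\Bigr)\binom nh.
\]
Under any bijection the image of $K$ lies in one of the $(q+h)$-sets.  The
preimage of its other $q$ vertices contains a member of $\mathcal T$, so
$H_1$ and $H_2$ do not pack.  By \eqref{sizeN},
\[
 e(H_1)+e(H_2)\leq\frac{15h+o(1)}{\sqrt B}\binom nh
 =\Bigl(\frac{15}2k+o(1)\Bigr)\sqrt{\binom nk},
\]
which is at most $8k\sqrt{\binom nk}$ for large $n$. \cbdo

\end{document}
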